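\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\fr}{\mathrel{\#}}
\newcommand{\unif}{\stackrel{?}{=}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\Vars}{\mathrm{Vars}}
\newcommand{\Dom}{\mathrm{Dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Nominal Unification\\ Evaluated in the $\lambda$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nominal unification solves equations between terms with binders by
substitutions that may capture names. Levy and Villaret showed that it
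reduces in quadratic time to Higher-Order Pattern Unification, and that
their translation preserves and reflects most generality of unifiers. We
give a short proof of these results for the same translation. Unifiers of
the translated problem are the solutions of the nominal problem with
$\lambda$-terms as values, and any such solution becomes a nominal unifier
when its non-nominal subterms are replaced by variables. The correctness
proof consists of a few structural inductions and involves no unification
algorithm.
\end{abstract}

\section{Introduction}

\emph{Nominal terms} describe syntax with binders by means of two kinds of
names: \emph{atoms}, which can be bound and permuted, and \emph{variables},
which can be instantiated. They originate in the work of Gabbay and
Pitts~\cite{GP02}. \emph{Nominal Unification}, due to Urban, Pitts and
Gabbay~\cite{UPG04}, asks for an instantiation, possibly capturing atoms,
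that makes given terms $\alpha$-equivalent. Its counterpart in the
$\lambda$-calculus is Miller's \emph{Higher-Order Pattern
Unification}~\cite{Mil91,Nip93}.

Cheney~\cite{Che05} reduces pattern unification to nominal unification.
Levy and Villaret~\cite{LV08,LV12} go the other way. They translate a nominal
problem $P$, in quadratic time, into a pattern problem $\tr P$, and prove that
\begin{enumerate}
\item $P$ is solvable if, and only if, $\tr P$ is, so that Qian's linear
algorithm~\cite{Qia96} decides nominal unification in quadratic time; and
\item the translation of unifiers preserves and reflects both the generality
ordering and the property of being most general.
\end{enumerate}
These are the results that we prove again. The time bound was also obtained
by direct algorithms~\cite{Cal10,LV10}. The other closely related work is by
Dowek, Gabbay and Mulligan~\cite{DGM10}. They pass from nominal terms to
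\emph{permissive} nominal terms, where fresh atoms are always available, and
from these to patterns. They show that the second step preserves the
instantiation ordering and is complete for solutions.

The hard part of~\cite{LV12} is to bring a pattern unifier back. The
translation depends on a finite list of atoms, and it is inverted only on
terms whose bound names come from this list. Levy and Villaret therefore
redesign Nipkow's algorithm so that $\alpha$-conversion, $\beta$-reduction and
$\eta$-expansion never require a new name, verify the new algorithm, and show
that its output can be inverted. To compare unifiers, they then extend both
translations to two freshness environments.

We avoid these steps by not inverting the translation. Instead, we
\emph{link} every higher-order unifier with some nominal unifier, and vice
versa, in such a way that a translated unifier is more general than the first
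exactly when its original is more general than the second. The linked
unifiers may use new atoms, and need not be patterns or most general. So we
need no unification algorithm, and no properties of nominal
$\alpha$-equivalence beyond its defining rules.

The ingredients have known sources. The translation, with its encoding of
freshness, is that of~\cite{LV12}, and Lemmas~\ref{raise} and~\ref{generic}
extend two lemmas of that paper from translated terms to more general values.
Letting solutions range over more atoms than the problem is an idea present
in~\cite{DGM10}. Valuations come from the usual semantics of nominal
terms~\cite{GM09}, and trading capture for arguments is Miller's
\emph{raising}~\cite{Mil92}. Property (F1) below is known as \emph{strong
support}~\cite{Tze09}. Replacing foreign subterms by variables is standard in
the combination of unification algorithms~\cite{BS96}. Our contribution is to
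carry out this replacement up to permutations of atoms, and to show that it
can take the place of the inverse translation.

Section~\ref{prelim} fixes the notation, and Section~\ref{examples} shows the
idea on two examples. Section~\ref{translation} describes the translation by
means of valuations, and Section~\ref{properties} studies the valuations that
behave like nominal syntax. Result (1) is proved in Section~\ref{reverse} and
result (2) in Section~\ref{correspondence}.

\section{Preliminaries}\label{prelim}

\subsection{Nominal Unification}

The \emph{base sorts} are sorts of atoms $\nu$ and sorts of data $\delta$,
and the \emph{sorts} are $\tau::=\nu\mid\delta\mid\langle\nu\rangle\tau$.
There are infinitely many atoms $a,b,c,\dots$ of each sort of atoms, and
infinitely many variables $X,Y,Z,\dots$ of each base sort. Function symbols
have arities $\tau_1\times\dots\times\tau_k\to\delta$. \emph{Nominal terms}
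are the well-sorted expressions
\[
t::= a\mid f(t_1,\dots,t_k)\mid a.t\mid \pi\cdot X ,
\]
where $a.t$ has sort $\langle\nu\rangle\tau$ if $a:\nu$ and $t:\tau$, and the
\emph{permutation} $\pi$ is a finite product of swappings $(a\,b)$ of atoms
of equal sort. We call $\pi\cdot X$ a \emph{suspension}, and omit $\pi$ when
it is empty. The term $\pi\cdot t$ results from applying $\pi$ to all atoms
of $t$, binders included, with $\pi\cdot(\pi'\cdot X)=(\pi\pi')\cdot X$. A
\emph{substitution} $\sigma$ replaces $\pi\cdot X$ by $\pi\cdot\sigma(X)$ and
renames no binder. We write $\Vars(\sigma)$ for the set of variables
occurring in the terms $\sigma(X)$, for $X\in\Dom(\sigma)$. A syntactic
object is \emph{over} a set or list $B$ if all atoms written in it, also in
binders and swappings, belong to $B$.

A \emph{judgment} has the form $a\fr t$, or $t\approx u$ with $t$ and $u$ of
the same sort. A \emph{freshness environment} $\nabla$ is a finite set of
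\emph{constraints} $a\fr X$. We write $\nabla\vdash J$ if the judgment $J$
can be derived by the following rules, in which $a\neq b$.
\begin{gather*}
\frac{}{a\fr b}\qquad
\frac{a\fr t_1\ \cdots\ a\fr t_k}{a\fr f(t_1,\dots,t_k)}\qquad
\frac{}{a\fr a.t}\qquad
\frac{a\fr t}{a\fr b.t}\qquad
\frac{(\pi^{-1}(a)\fr X)\in\nabla}{a\fr\pi\cdot X}\\[2mm]
\frac{}{a\approx a}\qquad
\frac{t_1\approx u_1\ \cdots\ t_k\approx u_k}
     {f(t_1,\dots,t_k)\approx f(u_1,\dots,u_k)}\qquad
\frac{t\approx u}{a.t\approx a.u}\qquad
\frac{t\approx(a\,b)\cdot u\quad a\fr u}{a.t\approx b.u}\\[2mm]
\frac{(c\fr X)\in\nabla\text{ whenever }\pi(c)\neq\pi'(c)}
     {\pi\cdot X\approx\pi'\cdot X}
\end{gather*}

A \emph{nominal unification problem} $P$ is a finite set of judgments. We fix
$P$ and a finite set $V\supseteq\Vars(P)$ on which unifiers are compared. By
a \emph{pair} $\pair\nabla\sigma$ we mean a substitution $\sigma$ with domain
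$V$ together with a freshness environment $\nabla$ on $\Vars(\sigma)$. The
pair \emph{solves} $P$, or is a \emph{unifier} of $P$, if
$\nabla\vdash\sigma(J)$ for all $J\in P$. It is \emph{more general} than
$\pair\Delta{\sigma'}$, written
$\pair\nabla\sigma\preceq\pair\Delta{\sigma'}$, if for some substitution
$\rho$ the environment $\Delta$ derives all the judgments
\begin{equation}\label{instance}
a\fr\rho(Y)\quad\text{for }(a\fr Y)\in\nabla,
\qquad\qquad
\rho(\sigma(X))\approx\sigma'(X)\quad\text{for }X\in V .
\end{equation}
A unifier is \emph{most general} if it is more general than every unifier.

\subsection{Higher-Order Pattern Unification}

We consider simply typed $\lambda$-terms $M,N,\dots$ modulo
$\alpha\beta\eta$, represented by their $\eta$-long $\beta$-normal forms. A
\emph{pattern} is a term in which the arguments of each free variable are
distinct bound variables. A \emph{pattern unification problem} is a finite
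set of equations $M\unif N$ between patterns of equal type. It is solved by a
capture-avoiding \emph{$\lambda$-substitution} $\theta$ if
$\theta(M)=\theta(N)$ for each equation. The values of $\theta$ may be
arbitrary terms. For $\theta$ and $\theta'$ with the same domain,
$\theta\preceq\theta'$ means that some $\kappa$ satisfies
$\kappa(\theta(X))=\theta'(X)$ throughout that domain. Most general unifiers
are defined as above.

We regard sorts as types, reading $\langle\nu\rangle\tau$ as $\nu\to\tau$,
and function symbols as curried constants. We regard the atoms of sort $\nu$
as some of the $\lambda$-variables of type $\nu$, leaving infinitely many
others. Let $\FA(M)$ be the set of atoms free in the normal form of $M$, and
let $\pi\cdot M$ be the result of renaming all atoms of $M$ by $\pi$. We use
two elementary facts.
\begin{itemize}
\item[(F1)] $\FA(\pi\cdot M)=\pi(\FA(M))$. Moreover, $\pi\cdot M=\pi'\cdot M$
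iff $\pi$ and $\pi'$ agree on $\FA(M)$.
\item[(F2)] $\lambda a.M=\lambda a.N$ iff $M=N$. For distinct $a,b$ of the
same sort, $\lambda a.M=\lambda b.N$ iff $M=(a\,b)\cdot N$ and
$a\notin\FA(N)$.
\end{itemize}
The first holds because, up to $\alpha$-conversion, a permutation changes
only the free occurrences of atoms in a normal form. The second is
$\alpha$-conversion of the outermost binder.

\begin{remark}
Two of our conventions differ in form from those of~\cite{LV12}. There, a
unifier is called most general if none is strictly more general. This is the
same notion, because a solvable problem of either kind has a unifier more
general than all others~\cite{UPG04,Mil91,Nip93}. Our proofs do not use this
fact.

Also, we omit constraints on variables $W\notin\Vars(\sigma)$. They affect
neither the translation nor whether the pair solves $P$. If the sort of $W$
has a ground term, omitting them gives an equivalent pair: let $\rho(W)$ be
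that term, written with new atoms. In degenerate signatures the omission is
necessary for result (2). If $W$ has a data sort that no function symbol
produces, then $\pair{\{a\fr W\}}\sigma$ is strictly less general than
$\pair\emptyset\sigma$, yet has the same translation.
\end{remark}

\section{Two Examples}\label{examples}

The translation passes the atoms of the problem as arguments to every
variable, and binds them in front of every equation.

\begin{example}
The equation $a.X\approx b.Y$ becomes
\[
\lambda a.\lambda b.\lambda a.X(a,b)\unif\lambda a.\lambda b.\lambda b.Y(a,b).
\]
One unifier, whose values are not patterns, is
$[X\mapsto\lambda a.\lambda b.F(a,a),\ Y\mapsto\lambda a.\lambda b.F(b,b)]$,
where $F$ is a free variable. Removing the outer binders leaves $F(a,a)$ for
$X$ and $F(b,b)$ for $Y$. Inserted with capture into the \emph{nominal}
equation, these values make it true. Now give $F(b,b)$ the name $Z$. Then
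$F(a,a)$ is $(a\,b)\cdot Z$, and $a$ is not free in the term named $Z$. We
have read off the nominal unifier
$\pair{\{a\fr Z\}}{[X\mapsto(a\,b)\cdot Z,\ Y\mapsto Z]}$.
\end{example}

\begin{example}
The equation $X\approx f(a.Y)$ becomes
$\lambda a.X(a)\unif\lambda a.f(\lambda a.Y(a))$. A most general unifier,
written with a bound name $c$ foreign to the problem, is
$[X\mapsto\lambda a.f(\lambda c.F(c)),\ Y\mapsto\lambda a.F(a)]$. Giving
$F(a)$ the name $Z$, we read off
\[
\pair{\{c\fr Z\}}{[X\mapsto f(c.(a\,c)\cdot Z),\ Y\mapsto Z]} .
\]
This is a unifier, but the constraint on $c$ keeps it from being most
general. That does no harm. We use the pairs obtained in this way only to
witness solvability and to test the generality of other unifiers.
\end{example}

\section{The Translation}\label{translation}

We first say what it means to solve a nominal problem with $\lambda$-terms as
values.

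\begin{definition}
A \emph{valuation} $g$ maps some nominal variables to $\lambda$-terms of the
corresponding types. It extends to the nominal terms in these variables by
\[
\begin{aligned}
g(a)&=a, & g(f(t_1,\dots,t_k))&=f(g(t_1),\dots,g(t_k)),\\
g(a.t)&=\lambda a.g(t),\qquad & g(\pi\cdot X)&=\pi\cdot g(X),
\end{aligned}
\]
where $\lambda a$ captures the free occurrences of $a$ in $g(t)$. We write
$g\models a\fr t$ if $a\notin\FA(g(t))$, and $g\models t\approx u$ if
$g(t)=g(u)$. A set of judgments is satisfied if all its members are. The
valuation $g\circ\sigma$ maps each $X\in\Dom(\sigma)$ to $g(\sigma(X))$.
\end{definition}

Each of the four clauses commutes with permutations. Hence, by induction on
$t$,
\begin{equation}\label{commute}
g(\pi\cdot t)=\pi\cdot g(t)
\qquad\text{and}\qquad
g(\sigma(t))=(g\circ\sigma)(t),
\end{equation}
where the first identity gives the suspension case of the second.

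Fix a list $A=\langle a_1,\dots,a_n\rangle$ of distinct atoms such that $P$
is over $A$, and such that for each judgment $a\fr t$ of $P$ the list has an
atom $b\neq a$ of the sort of $a$. We abbreviate
$\lambda a_1.\cdots\lambda a_n.M$ by $\lambda A.M$ and $M(a_1,\dots,a_n)$ by
$M(A)$, and likewise for other lists.

\begin{definition}[Levy and Villaret]
For $\nabla$ over $A$, let $A_X$ be the sublist of those $a$ in $A$ with
$(a\fr X)\notin\nabla$. Let $e^A_\nabla$ be the valuation $X\mapsto X(A_X)$,
where the $X$ on the right is a $\lambda$-variable of the appropriate type,
not an atom. For terms and pairs over $A$, put
\[
\tr t_\nabla=e^A_\nabla(t),\qquad\qquad
\tr\sigma_\nabla=\big[X\mapsto\lambda A.\tr{\sigma(X)}_\nabla\ \big|\ X\in V\big].
\]
To obtain $\tr P$, first replace each judgment $a\fr t$ by
$a.b.t\approx b.b.t$, with $b$ as above, and then replace each $t\approx u$
by $\lambda A.\tr t_\emptyset\unif\lambda A.\tr u_\emptyset$.
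\end{definition}

\begin{lemma}\label{size}
$\tr P$ is a pattern unification problem. For a shortest admissible list $A$,
it is computable in time $O(|P|^2)$, where the size $|P|$ counts all symbols,
including swappings.
\end{lemma}

\begin{proof}
A suspension $\pi\cdot X$ becomes $X(\pi(a_1),\dots,\pi(a_n))$. These
arguments have the types of $a_1,\dots,a_n$, are distinct, and are bound
because of the prefix $\lambda A$. They are computed in time $O(n+|\pi|)$ by
exchanging entries of an array. Each equation receives $O(n)$ binders, and
all other symbols are copied. Finally, $n=O(|P|)$.
\end{proof}

From now on, \emph{no atom of $A$ is free in the values of a
$\lambda$-substitution}; other atoms may be. This loses nothing. Indeed, let
$r$ rename the atoms of $A$ to unused $\lambda$-variables. Any $\theta$ and
its renaming $r\circ\theta$ are each more general than the other. And if
$\kappa$ witnesses $\theta\preceq\theta'$, where both obey the convention,
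then so does $r\circ\kappa$.

\begin{lemma}\label{raise}
Let $\nabla$ be a freshness environment over $A$ on a finite set of variables
$U$. For a $\lambda$-substitution $\kappa$ with domain $U$, typed as in
$e^A_\nabla$, define the valuation $\hat\kappa(X)=\kappa(X)(A_X)$.
\begin{enumerate}
\item The valuations $\hat\kappa$ are exactly the valuations with domain $U$
that satisfy $\nabla$.
\item $\kappa(\lambda A.\tr t_\nabla)=\lambda A.\hat\kappa(t)$ for every $t$
over $A$ with variables in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An atom of $A$ that is free in $\kappa(X)(A_X)$ lies in $A_X$, so
$\hat\kappa\models\nabla$. Conversely, if $h\models\nabla$, then
$\kappa(X)=\lambda A_X.h(X)$ has no free atom of $A$, and $\hat\kappa=h$.

(2) By our convention, $\kappa$ commutes with $\lambda a$ for $a\in A$. So it
suffices to show $\kappa(\tr t_\nabla)=\hat\kappa(t)$, and in an induction on
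$t$ only the case $t=\pi\cdot X$ needs attention. As $\pi$ moves only atoms
of $A$, it fixes $\kappa(X)$ by (F1). Hence
$\kappa(\tr t_\nabla)=\kappa(X)(\pi(A_X))=\pi\cdot\big(\kappa(X)(A_X)\big)
=\hat\kappa(t)$.
\end{proof}

Below, $\theta$ always denotes a $\lambda$-substitution with domain $V$,
typed as in $e^A_\emptyset$. Thus $\hat\theta(X)=\theta(X)(A)$ and, by
$\eta$-conversion, $\theta(X)=\lambda A.\hat\theta(X)$.

\begin{lemma}\label{semantic}
\begin{enumerate}
\item $\theta$ solves $\tr P$ if, and only if, $\hat\theta\models P$.
\item For a pair $\pair\nabla\sigma$ over $A$, we have
$\tr\sigma_\nabla\preceq\theta$ if, and only if, $\hat\theta=h\circ\sigma$
for some valuation $h$ with domain $\Vars(\sigma)$ that satisfies $\nabla$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{raise}(2), $\theta$ solves the translation of $t\approx u$
iff $\hat\theta(t)=\hat\theta(u)$. In particular, it solves the translation
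of $a\fr t$ iff $\lambda a.N=\lambda b.N$, where $N=\lambda b.\hat\theta(t)$.
By (F2) this means that $N=(a\,b)\cdot N$ and $a\notin\FA(N)$. As
$b\notin\FA(N)$, the second condition implies the first by (F1), and it says
that $\hat\theta\models a\fr t$.

(2) The free variables of the values of $\tr\sigma_\nabla$ are those in
$\Vars(\sigma)$, so we need only consider witnesses $\kappa$ with this
domain. By Lemma~\ref{raise}(2), the equation
$\kappa(\tr\sigma_\nabla(X))=\theta(X)$ reads
$\lambda A.\hat\kappa(\sigma(X))=\lambda A.\hat\theta(X)$. Cancel $\lambda A$
and apply Lemma~\ref{raise}(1).
\end{proof}

\section{Some Properties of Generic Valuations}\label{properties}

The nominal rules never look inside a suspension. We now single out the
$\lambda$-terms that can play the same role.

\begin{definition}
A $\lambda$-term of base type is \emph{opaque} if the head of its normal form
is neither an atom nor a nominal function symbol. The \emph{orbit} of $M$ is
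the set of all terms $\pi\cdot M$. A valuation $g$ with finite domain is
\emph{generic} if its values are opaque and different variables have values
in different orbits. For a finite set of atoms $B$, let
\[
\Delta(g,B)=\{\,a\fr X\mid a\in B,\ X\in\Dom(g),\ g\models a\fr X\,\}.
\]
\end{definition}

A generic valuation maps every suspension to an opaque term. The value of a
nominal term therefore shows whether the term is an atom, an application, an
abstraction or a suspension.

\begin{lemma}\label{generic}
Let $g$ be generic, let $\Delta=\Delta(g,B)$, and let $J$ be a judgment with
variables in $\Dom(g)$. If $\Delta\vdash J$, then $g\models J$. The converse
holds when $J$ is over $B$.
\end{lemma}

\begin{proof}
Suppose that $J$ matches the conclusion of no rule. Then it is $a\fr a$, or
it equates two terms of base sort with different top symbols (atoms, function
symbols or suspended variables). The values of such terms have different
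heads or, for two suspensions, lie in different orbits. So $J$ is neither
derivable nor satisfied.

For each rule on atoms, applications or abstractions, $g$ satisfies the
conclusion iff it satisfies the premises. For equations between abstractions
this is (F2) together with~\eqref{commute}. The other cases hold by the
definition of $\FA$ and the uniqueness of normal forms. For suspensions, (F1)
gives
\[
\begin{array}{lcl}
g\models a\fr\pi\cdot X&\text{iff}&g\models\pi^{-1}(a)\fr X,\\[1mm]
g\models\pi\cdot X\approx\pi'\cdot X&\text{iff}&
g\models c\fr X\text{ whenever }\pi(c)\neq\pi'(c).
\end{array}
\]
The constraints on the right are those that the two suspension rules look up
in $\Delta$. As $g\models\Delta$, the first claim follows by induction on the
derivation. If $J$ is over $B$, then so are the premises and constraints of
its rule, and a constraint over $B$ that $g$ satisfies belongs to $\Delta$.
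The converse follows by induction on the size of $J$, not counting swappings.
\end{proof}

\begin{lemma}\label{match}
Let $g$ be generic, let $h$ be any valuation, and let $t$ and $u$ be terms
over $B$ with $h(t)=g(u)$. Then for each variable $Y$ of $t$ there is a term
$v$ over $B$ with $h(Y)=g(v)$.
\end{lemma}

\begin{proof}
We use induction on $t$. An atom has no variables. If $t=\pi\cdot Y$, take
$v=\pi^{-1}\cdot u$ and use~\eqref{commute}. If $t=f(t_1,\dots,t_k)$, then
$u=f(u_1,\dots,u_k)$ because $g$ is generic, and $h(t_i)=g(u_i)$ for all $i$.
If $t=a.t'$, then $u=b.u'$, and $h(t')=g((a\,b)\cdot u')$ by (F2)
and~\eqref{commute}, where $(a\,b)$ is the identity if $a=b$. In the last two
cases all the terms are over $B$, so the induction hypothesis applies.
\end{proof}

\section{The Reverse Direction}\label{reverse}

In place of an inverse function we use the following relation.

\begin{definition}\label{link}
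A $\lambda$-substitution $\theta$ and a pair $\pair\Delta\sigma$ are
\emph{linked} if there are a generic valuation $g$ with domain
$\Vars(\sigma)$ and a finite set of atoms $B\supseteq A$ such that
\[
\sigma\text{ is over }B,\qquad
\Delta=\Delta(g,B),\qquad
\hat\theta=g\circ\sigma .
\]
\end{definition}

\begin{lemma}\label{total}
\begin{enumerate}
\item Every pair $\pair\Delta\sigma$ is linked with some $\theta$. If the
pair is over $A$, it is linked with $\tr\sigma_\Delta$.
\item Every $\theta$ is linked with some pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B$ be the list $A$ followed by the other atoms of the pair, and let
$g$ be the restriction of $e^B_\Delta$ to $\Vars(\sigma)$. Its values
$Z(B_Z)$ are opaque and have pairwise different heads, which permutations do
not move. So $g$ is generic, and $\Delta(g,B)=\Delta$ by the definition of
$B_Z$. Put $\theta(X)=\lambda A.g(\sigma(X))$. Then
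$\hat\theta=g\circ\sigma$, and $\theta=\tr\sigma_\Delta$ if $B=A$.

(2) A normal form whose type is a sort has one of four shapes. It is an atom,
an application $f(M_1,\dots,M_k)$, an abstraction $\lambda a.M$ whose bound
variable we may take to be an atom, or an opaque term. In the second and
third cases the types of the $M_i$ and of $M$ are again sorts. Traverse the
terms $\hat\theta(X)$, for $X\in V$, from the root, and copy the first three
shapes into nominal syntax. On reaching an opaque subterm $N$, do not enter
it, and proceed as follows:
\begin{itemize}
\item if $N=\pi\cdot g(Z)$ for some $\pi$ and some $Z$ introduced earlier,
write $\pi\cdot Z$;
\item otherwise, introduce a new variable $Z$ whose sort is the type of $N$,
set $g(Z)=N$, and write $Z$.
\end{itemize}
Let $\sigma(X)$ be the term obtained from $\hat\theta(X)$. By construction,
$g$ is generic with domain $\Vars(\sigma)$, and $g\circ\sigma=\hat\theta$.
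Let $B$ consist of $A$ and the atoms of $\sigma$, and put
$\Delta=\Delta(g,B)$.
\end{proof}

\begin{theorem}\label{solves}
If $\theta$ and $\pair\Delta\sigma$ are linked, then $\pair\Delta\sigma$
solves $P$ if, and only if, $\theta$ solves $\tr P$. In particular, a pair
$\pair\nabla\sigma$ over $A$ solves $P$ if, and only if, $\tr\sigma_\nabla$
solves $\tr P$.
\end{theorem}

\begin{proof}
Take $g$ and $B$ as in Definition~\ref{link}. For $J\in P$, the judgment
$\sigma(J)$ is over $B$. By Lemma~\ref{generic} and~\eqref{commute},
\[
\Delta\vdash\sigma(J)\iff g\models\sigma(J)\iff\hat\theta\models J .
\]
Lemma~\ref{semantic}(1) now gives the first claim, and Lemma~\ref{total}(1)
the second.
\end{proof}

For the last statement of the next corollary, and nowhere else, we use Qian's
theorem~\cite{Qia96}, as~\cite{LV12} does: solvability of a pattern
unification problem can be decided in deterministic time linear in its size.

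\begin{corollary}
$P$ is solvable if, and only if, $\tr P$ is solvable. Thus $P\mapsto\tr P$ is
a quadratic-time reduction of Nominal Unification to Higher-Order Pattern
Unification, and solvability of $P$ is decidable in deterministic time
$O(|P|^2)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{total} and Theorem~\ref{solves}, a unifier of either problem is
linked with a unifier of the other. The bounds follow from Lemma~\ref{size}
and Qian's theorem.
\end{proof}

\section{Correspondence Between Most General Unifiers}\label{correspondence}

It remains to compare linked unifiers with translated ones.

\begin{lemma}\label{order}
Let $\pair\nabla\sigma$ be a pair over $A$, and let $\theta$ be linked with
$\pair\Delta{\sigma'}$. Then $\pair\nabla\sigma\preceq\pair\Delta{\sigma'}$
if, and only if, $\tr\sigma_\nabla\preceq\theta$.
\end{lemma}

\begin{proof}
Take $g$ and $B$ as in Definition~\ref{link}, so that
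$\hat\theta=g\circ\sigma'$. By Lemma~\ref{semantic}(2),
$\tr\sigma_\nabla\preceq\theta$ holds iff there is a valuation $h$ with domain
$\Vars(\sigma)$ such that
\begin{equation}\label{factor}
h\models\nabla\qquad\text{and}\qquad h\circ\sigma=g\circ\sigma'.
\end{equation}
When $h$ has the form $g\circ\rho$, condition~\eqref{factor} says,
by~\eqref{commute}, precisely that $g$ satisfies the
judgments~\eqref{instance}.

$\Rightarrow$) Let $\Delta$ derive~\eqref{instance}, where we may take
$\Dom(\rho)=\Vars(\sigma)$. The rules for $\approx$ only relate terms with
the same variables, so $\Vars(\rho)\subseteq\Vars(\sigma')=\Dom(g)$. By
Lemma~\ref{generic}, $g$ satisfies~\eqref{instance}. Hence~\eqref{factor}
holds for $h=g\circ\rho$.

$\Leftarrow$) Let $h$ satisfy~\eqref{factor}. Apply Lemma~\ref{match} to the
equations $h(\sigma(X))=g(\sigma'(X))$. For each $Y\in\Vars(\sigma)$ it
yields a term $\rho(Y)$ over $B$ with $h(Y)=g(\rho(Y))$. Thus $h=g\circ\rho$,
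and $g$ satisfies the judgments~\eqref{instance}. These are over $B$, so
$\Delta$ derives them by Lemma~\ref{generic}.
\end{proof}

\begin{theorem}\label{main}
Let $\pair\nabla\sigma$ and $\pair\Delta{\sigma'}$ be pairs over $A$.
\begin{enumerate}
\item $\pair\nabla\sigma\preceq\pair\Delta{\sigma'}$ if, and only if,
$\tr\sigma_\nabla\preceq\tr{\sigma'}_\Delta$.
\item $\pair\nabla\sigma$ is a most general unifier of $P$ if, and only if,
$\tr\sigma_\nabla$ is a most general unifier of $\tr P$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{total}(1), this is the case $\theta=\tr{\sigma'}_\Delta$ of
Lemma~\ref{order}.

(2) By Theorem~\ref{solves}, one of the two is a unifier iff the other is. By
the same theorem and Lemma~\ref{total}, every unifier of $P$ is linked with a
unifier of $\tr P$, and every unifier of $\tr P$ is linked with a unifier of
$P$. Hence, by Lemma~\ref{order}, $\pair\nabla\sigma$ is more general than
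all unifiers of $P$ iff $\tr\sigma_\nabla$ is more general than all unifiers
of $\tr P$.
\end{proof}

\begin{remark}
The hypothesis that the pairs are over $A$ only ensures that their
translations are defined, and $A$ can be chosen to contain the atoms of any
given pairs. In (2), the competing nominal unifiers may use any atoms, and
the competing $\lambda$-substitutions need not be patterns. Both statements
are equivalences. So they also cover any back-translation that recovers a
pair over $A$ from its translation, such as the one in~\cite{LV12}.
\end{remark}

\section{Conclusions}

The pattern problem $\tr P$ is the nominal problem $P$ with its variables
ranging over $\lambda$-terms, and among $\lambda$-terms the opaque ones obey
the rules for suspensions. These two observations give both the quadratic
reduction of Levy and Villaret and the correspondence between most general
unifiers. Their auxiliary result that pattern unification needs no new bound
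names is of independent interest, but the reduction and the correspondence do
not depend on it.

\end{document}
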